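\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{{\mathrm{in}}}
\newcommand{\I}{{\mathrm{I}}}
\newcommand{\II}{{\mathrm{II}}}

\begin{document}

\title{Cooling process for mixtures of inelastic hard spheres:
multiple self-similar solutions and log-periodic cooling}
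\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatially homogeneous Boltzmann system for a mixture of inelastic hard spheres in dimension three. For every mixture, each species obeys Haff's law and there is a self-similar solution. Such a solution is expected to be unique and to attract all others. We prove that both expectations are false for three species, even with a common restitution coefficient arbitrarily close to $1$. For one open set of mixtures there are two self-similar solutions, each surrounded by an open set of radial data whose temperatures never approach those of the other. For another open set there is a solution which, after rescaling, is periodic in $\ln t$. For an open set of radial data, which contains Maxwellians, the temperature ratios then oscillate forever and $t^2$ times the energy has no limit. The proofs rest on a disparate-mass limit in which Fermi acceleration competes with thermalization.
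\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The model}

We consider $J$ species of smooth hard spheres in $\R^3$. Species $i$ has mass $m_i>0$, diameter $\sigma_i>0$ and number density $n_i>0$. Collisions between species $i$ and $j$ have a constant normal restitution coefficient $e_{ij}=e_{ji}\in[0,1)$. We call this list of parameters a \emph{mixture}. A collision with impact direction $\omega\in\Sp^2$ changes the velocities $v,v_*$ into
\[
v'=v-\mu_{ij}(u\cdot\omega)\omega,\qquad v_*'=v_*+\mu_{ji}(u\cdot\omega)\omega,\qquad
\mu_{ij}=\frac{(1+e_{ij})m_j}{m_i+m_j}\in(0,2),
\]
where $u=v-v_*$. The velocity distributions $f_i(t)$ are probability measures and solve
\begin{equation}\label{eq:B}
\partial_tf_i=\sum_{j=1}^JQ_{ij}(f_i,f_j),\qquad f(0)=f_\ini .
\end{equation}
With $\sigma_{ij}=(\sigma_i+\sigma_j)/2$, the collision operators are defined by
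\begin{equation}\label{eq:Q}
\int\varphi\,Q_{ij}(f,g)=n_j\sigma_{ij}^2\iint\!\!\int_{\Sp^2}(u\cdot\omega)_+\,[\varphi(v')-\varphi(v)]\,d\omega\,f(dv)\,g(dv_*).
\end{equation}
The total momentum $\sum_in_im_i\int v\,f_i$ is conserved, and we always take it to be zero. The energy $\EE=\sum_in_im_i\int|v|^2f_i$ satisfies
\begin{equation}\label{eq:diss}
\frac{d\EE}{dt}=-\frac\pi4\sum_{i,j}n_in_j\sigma_{ij}^2(1-e_{ij}^2)\frac{m_im_j}{m_i+m_j}\iint|u|^3f_i(dv)f_j(dv_*).
\end{equation}
The \emph{temperature} $\Theta_i$ of species $i$ is $m_i/3$ times the variance of $f_i$.

\subsection{Rescaled variables}

As for one species \cite{MM06}, the change of unknown $g_i(t,v)=e^{-3t}f_i(e^t-1,e^{-t}v)$ turns \eqref{eq:B} into
\begin{equation}\label{eq:resc}
\partial_tg_i=\sum_jQ_{ij}(g_i,g_j)-\nabla_v\cdot(v\,g_i).
\end{equation}
A \emph{profile} is a stationary solution $G$ of \eqref{eq:resc} with positive energy. Profiles correspond to the self-similar solutions $F_i(t,v)=t^3G_i(tv)$ of \eqref{eq:B}, also called \emph{homogeneous cooling states}. Once the mixture is fixed, no symmetry is left with which to rescale a profile.

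A solution $G$ of \eqref{eq:resc} with period $P$ gives a solution $F_i(t,v)=t^3G_i(\ln t,tv)$ of \eqref{eq:B}, which satisfies
\[
F_i(\Lambda t,v)=\Lambda^3F_i(t,\Lambda v),\qquad \Lambda=e^P .
\]
We call $F$ \emph{log-periodic} if $G$ is not stationary.

\subsection{Motivation}

Haff \cite{Haff} predicted that the temperature of a granular gas decays like $t^{-2}$. Ernst and Brito \cite{EB} conjectured that the whole velocity distribution becomes self-similar, with a profile that does not depend on the initial datum. This was proved for Maxwell molecules in \cite{BCT}.

For one species of hard spheres, Mischler and Mouhot \cite{MM06} proved Haff's law and the existence of a profile, building on \cite{MMR}. See \cite{AL} for other proofs of Haff's law. They ended their paper by conjecturing that the profile is unique and attracts all solutions. They also raised, as a possible alternative, that a rescaled solution might oscillate forever. In \cite{MM09} they proved uniqueness and convergence for weak inelasticity. Uniqueness for a strongly inelastic one-dimensional model with moderately hard potentials was obtained in \cite{ABCLT}.

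Real granular materials contain grains of different sizes and masses. Their kinetic theory starts from the cooling state of Garz\'o and Dufty \cite{GD}, in which the species cool at the same rate but at different temperatures. It is taken for granted that this state is reached after a transient, so that the temperature ratios are determined by the mixture. This is the basis of the hydrodynamic description of mixtures (see the review \cite{GGG}), and it agrees with simulations in the ranges that have been explored \cite{DHGD,UKAZ}. Santos and Dufty \cite{SD} found a transition in the cooling state of a heavy impurity as the parameters vary. On the mathematical side, Rey and Tenna \cite{RT} developed a Cauchy theory for inelastic mixtures, with Povzner inequalities and an analogue of Haff's law.

We show that Haff's law and the existence of a profile hold for all mixtures, whereas uniqueness and convergence fail. We know of no earlier example, rigorous or numerical, of either failure.

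\subsection{Notation}

We write $M_k(f)=\int|v|^kf(dv)$. We denote by $\PP$ the set of $J$-tuples of probability measures with finite fourth moments. The weak topology is metrized by the bounded-Lipschitz norm. On sets with bounded fourth moments, the moments of order $k\in[0,4)$ are weakly continuous. A tuple is \emph{radial} if all its components are invariant under rotations. An \emph{open set of radial data} is a set of radial tuples of probability densities which is open, among such tuples, for the norm of $L^1((1+|v|^4)\,dv)$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Main results}

We begin with what remains true for every mixture. Part (i) should be compared with \cite{RT}.

\begin{theo}\label{th:haff}
Consider any mixture.
\begin{itemize}
\item[(i)] If $f_\ini\in\PP$ has zero total momentum and positive energy, there are $c,C>0$ such that $c\,t^{-2}\le\Theta_i(t)\le C\,t^{-2}$ for all $i$ and all $t\ge1$.
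\item[(ii)] There is a radial profile $G\in\PP$, and its components have densities.
\end{itemize}
\end{theo}

The next two theorems are the main results. In both, $J=3$ and $\varrho=\Theta_1/\Theta_3$. The sets of mixtures are open in the space of all the parameters $(m_i,\sigma_i,n_i,e_{ij})$.

\begin{theo}[Non-uniqueness]\label{th:two}
Let $e_*<1$ and $D>1$. There is an open set of mixtures with all $e_{ij}>e_*$, containing mixtures in which all the $e_{ij}$ are equal, each of which has the following property. There are two radial profiles $G^\I,G^\II$, open sets of radial data $\OO^\I\ni G^\I$ and $\OO^\II\ni G^\II$, and a number $\varrho_0>0$ such that, for all $t\ge0$,
\[
\varrho(t)\le\varrho_0\quad\text{if }f_\ini\in\OO^\I,\qquad\qquad
\varrho(t)\ge D\varrho_0\quad\text{if }f_\ini\in\OO^\II .
\]
\end{theo}

\begin{theo}[Permanent oscillations]\label{th:osc}
Let $e_*<1$ and $D>1$. There is an open set of mixtures with all $e_{ij}>e_*$, containing mixtures in which all the $e_{ij}$ are equal, for each of which the following holds.
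\begin{itemize}
\item[(i)] System \eqref{eq:B} has a radial log-periodic solution, whose components have densities.
\item[(ii)] There is an open set of radial data, containing triples of Maxwellians, for which
\[
\limsup_{t\to\infty}\varrho(t)\ \ge\ D\,\liminf_{t\to\infty}\varrho(t)\ >\ 0
\]
and $t^2\EE(t)$ has no limit as $t\to\infty$. These solutions approach no self-similar solution.
\end{itemize}
\end{theo}

\begin{rem}
Both examples are weakly inelastic, which is the regime where \cite{MM09} proves uniqueness and convergence for one species. Theorem~\ref{th:osc} also rules out a general $H$-theorem for mixtures: no functional can decrease strictly along all non-stationary solutions of \eqref{eq:resc}.
\end{rem}

\begin{rem}
The masses and diameters in our examples are extremely different from one species to the next, and we do not quantify how different they must be. We prove trapping for radial data, and make no claim of asymptotic stability. Nothing here contradicts the conjectures of \cite{MM06} for a single species.
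\end{rem}

\subsection{Method of proof}

We take a heavy species $1$, an intermediate species $2$ and a light species $3$, and measure the velocities of each in its own unit. Let $X$ be the mean square speed of species $1$ and $s$ the mean speed of species $3$. Let $g$ be the distribution of species $2$, with $p=M_1(g)$ and $q=M_2(g)$. In a suitable limit of disparate masses, \eqref{eq:resc} becomes
\begin{equation}\label{eq:lim}
\left\{
\begin{aligned}
X'&=2X(1-p),\\
\partial_tg&=\tfrac13X\,\nabla\cdot(|v|\nabla g)+(s-1)\nabla\cdot(vg)+\nu\,\QQ(g),\\
s'&=s+\gamma q-\kappa s^2 .
\end{aligned}\right.
\end{equation}
Here $\QQ$ is the elastic hard-sphere operator, and the constants $\nu,\gamma,\kappa>0$ are at our disposal. Expansions in the mass ratio are classical \cite{DL}. The operator $\nabla\cdot(|v|\nabla)$ describes Fermi acceleration by heavy scatterers, and is known to produce exponential distributions \cite{DK}.

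The mechanism is the following. The heavy grains feel a friction proportional to $p$, and the energy they lose goes to species $2$. This heating drives $g$ towards an exponential law, for which $p^2/q=3/4$. The collisions $\QQ$ drive $g$ towards a Maxwellian, for which $p^2/q=8/(3\pi)$. Since
\begin{equation}\label{eq:key}
\frac34<\frac8{3\pi},
\end{equation}
at a given value of $q$ the heavy grains \emph{reduce} their own friction by heating species $2$. If species $3$ keeps $q$ nearly fixed, this feedback produces two stable regimes. If $q$ relaxes slowly, it produces a cycle of bursts. The effect is invisible if all the distributions are assumed to be Maxwellian.

Section~\ref{sec:gen} treats general mixtures. Section~\ref{sec:lim} justifies \eqref{eq:lim} on bounded time intervals, with a moment bound which is uniform in time and in the mass ratios. In Sections~\ref{sec:two} and~\ref{sec:osc} we build convex trapping sets for \eqref{eq:lim} and transfer them to the Boltzmann system. As in \cite{MM06}, special solutions then come from a fixed point theorem.

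\subsection{Two forms of the collision operator}

Let $\langle\cdot\rangle_\xi$ denote the average over $\xi\in\Sp^2$. The usual change of angular variable gives, with $\mu=\mu_{ij}$,
\begin{equation}\label{eq:sphere}
\int_{\Sp^2}(u\cdot\omega)_+\varphi(v')\,d\omega=\pi|u|\,\Big\langle\varphi\Big(v-\frac\mu2u+\frac\mu2|u|\xi\Big)\Big\rangle_\xi .
\end{equation}

Now let $f,g$ be radial and $\varphi(v)=\Phi(|v|^2)$. Put $r=|v|$ and $\rho=|v_*|$. Given $r$ and $\rho$, the components $a=v\cdot\omega$ and $b=v_*\cdot\omega$ are independent and uniform on $[-r,r]$ and $[-\rho,\rho]$. We write $\Ex$ for the average over $a$ and $b$. Then
\begin{equation}\label{eq:rad}
\int\varphi\,Q_{ij}(f,g)=2\pi n_j\sigma_{ij}^2\iint\Ex\big[|a-b|\,\big(\Phi(r^2+\Delta)-\Phi(r^2)\big)\big]f(dv)\,g(dv_*),
\end{equation}
where $\Delta=-2\mu a(a-b)+\mu^2(a-b)^2$. For elastic collisions between equal masses we set
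\[
\QQ\Phi(r,\rho)=\Ex\big[|a-b|\big(\Phi(r^2+b^2-a^2)-\Phi(r^2)\big)\big],\qquad
\langle\QQ(g),\Phi\rangle=\iint\QQ\Phi\;g(dv)\,g(dv_*).
\]

The average over $b$ of $|a-b|(a-b)a$ equals $a^2\rho+a^4/(3\rho)$ if $|a|\le\rho$, and $|a|^3+|a|\rho^2/3$ otherwise. In both cases it lies between $a^2\rho$ and $a^2\rho+|a|^3$. Hence
\begin{equation}\label{eq:fric}
\Ex\big[|a-b|(a-b)a\big]=\tfrac13r^2\rho+\tfrac14\theta r^3\qquad\text{for some }\theta\in[0,1].
\end{equation}

\section{Haff's law and self-similar solutions}\label{sec:gen}

\subsection{The Cauchy problem}

The following facts are standard (compare \cite{MW,MMR,RT}). We recall the argument because we work with measures.

\begin{prop}\label{pr:cauchy}
For $f_\ini\in\PP$, system \eqref{eq:B} has a unique global solution with locally bounded fourth moments. The flow preserves radial symmetry and the finiteness of all moments. The map $(t,f_\ini)\mapsto f(t)$ is weakly continuous on sets of data with bounded fourth moments.
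\end{prop}

\begin{proof}
Multiply the collision rate by $\min(1,k/|u|)$. The truncated system is solved by iteration in total variation, and it dissipates energy. Let $H_l=\sum_in_im_i^lM_{2l}(f_i)$. A collision does not increase $m_i|v|^2+m_j|v_*|^2$, and
\[
(x+y)^l-x^l-y^l\le C(x^{l-1}y+xy^{l-1}).
\]
This gives $H_2'\le C(1+H_2)$, and then $H_l'\le C(1+H_l)$ on bounded time intervals for $l\ge3$, uniformly in $k$. Weak compactness gives a solution, which is locally Lipschitz in time for the total variation norm.

Let $f,\tilde f$ be two solutions, $h=f-\tilde f$ and $W_i=1+m_i|v|^2$. Write
\[
2(f_i\otimes f_j-\tilde f_i\otimes\tilde f_j)=h_i\otimes(f_j+\tilde f_j)+(f_i+\tilde f_i)\otimes h_j ,
\]
and use $W_i(v')+W_j(v_*')-W_i(v)+W_j(v_*)\le2W_j(v_*)$. We obtain
\[
\frac d{dt}\sum_in_i\int W_i\,|h_i|\le C\sum_{i,j}\iint|u|\,W_j(v_*)\,|h_i|(dv)\,(f_j+\tilde f_j)(dv_*).
\]
The third moments are locally bounded, so Gronwall's lemma gives uniqueness. Radial symmetry follows from uniqueness, and weak continuity from uniqueness and compactness.
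\end{proof}

Bounds on fourth moments will be derived for data with all moments finite. They extend to $\PP$ by weak continuity: replace $f_\ini$ by its image under $v\mapsto v\min(1,k/|v|)$, which increases no moment of positive order, and let $k\to\infty$.

\subsection{Two estimates on the collision operator}

\begin{lem}[Povzner inequality]\label{le:pov}
Let $k\in\{3,4\}$ and $\psi_i(v)=(m_i|v|^2)^{k/2}$. Uniformly in $e_{ij}\in[0,1]$,
\begin{multline*}
\int_{\Sp^2}(u\cdot\omega)_+[\psi_i(v')+\psi_j(v_*')-\psi_i(v)-\psi_j(v_*)]\,d\omega\\
\le-c\,(r^{k+1}+\rho^{k+1})+C(r^k\rho+r\rho^k).
\end{multline*}
\end{lem}

\begin{proof}
The left side $P(v,v_*)$ is locally Lipschitz, homogeneous of degree $k+1$, and continuous in $e_{ij}$. If $v_*=0\ne v$, then for almost every $\omega$ the outgoing energies are both positive, and their sum is at most $m_i|v|^2$. Hence $P(v,0)\le-c\,r^{k+1}$. For $\rho\le r$ we have $P(v,v_*)\le P(v,0)+Cr^k\rho$. The case $r\le\rho$ is symmetric.
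\end{proof}

Write $\sum_jQ_{ij}(f_i,f_j)=Q_i^+-L_if_i$, where $L_i(v)=\pi\sum_jn_j\sigma_{ij}^2\int|u|\,f_j(dv_*)$. The first bound below is of a type that goes back to Carleman \cite{Car}.

\begin{lem}\label{le:gain}
For every $y\in\R^3$,
\[
\int|v-y|^{-1}Q_i^+(dv)\le B_i:=\sum_j2\pi n_j\sigma_{ij}^2/\mu_{ij}.
\]
If $f$ is radial, then $Q_i^+$ has a density. Every radial stationary or periodic solution of \eqref{eq:resc} with positive energy has densities.
\end{lem}

\begin{proof}
The mean of $|\cdot-y|^{-1}$ on a sphere is at most the inverse of its radius. So \eqref{eq:sphere} gives the bound.

In \eqref{eq:rad}, if $(r,\rho)\neq(0,0)$, then $\Delta$ is a non-constant polynomial in two uniform variables, because $0<\mu<2$. Its law is therefore absolutely continuous, and so is the radial measure $Q_i^+$.

Consequently the singular part of a radial solution of \eqref{eq:B} evolves by the loss term alone. Since $L_i>0$, its mass decreases strictly unless it is zero. This mass is unchanged by dilations, so it vanishes if the rescaled solution is periodic or stationary.
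\end{proof}

\subsection{Proof of Theorem \ref{th:haff}}

We shall use the following theorem of Horn \cite{Horn}.

\begin{theo}[Horn]\label{th:horn}
Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ open in $S_2$. Let $\Psi$ be a continuous map from $S_2$ into the space. Assume that $\Psi^j(S_1)\subset S_2$ for all $j\ge1$, and that $\Psi^j(S_1)\subset S_0$ for all large $j$. Then $\Psi$ has a fixed point in $S_0$.
\end{theo}

Our Banach space is the completion of the space of tuples of signed measures for the bounded-Lipschitz norm. Suppose that the sets $S_k\subset\PP$ are as above and have bounded fourth moments. Suppose also that the flow of \eqref{eq:resc} sends $S_1$ into $S_2$ at all times, and into $S_0$ at all large times. Then \emph{$S_0$ contains a stationary solution}. Indeed, the theorem gives a point of period $2^{-k}$ in $S_0$ for each $k$, and any limit point of this sequence is stationary.

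\begin{proof}[Proof of Theorem \ref{th:haff}]
(i) Since the total momentum vanishes, \eqref{eq:diss} and Jensen's inequality give $\EE'\le-c\,\EE^{3/2}$. This is the upper bound.

For the lower bound, Duhamel's formula gives
\begin{equation}\label{eq:duh}
f_i(t)=e^{-\int_0^tL_i}f_{\ini,i}+f_i^c(t),\qquad 0\le f_i^c(t)\le\int_0^tQ_i^+ .
\end{equation}
The measures $f_{\ini,j}$ are not all equal to one Dirac mass, so $L_i(0,v)>0$ for all $v$. Hence the mass of $f_i^c(t)$ is at least some $\alpha>0$ for $t\ge1$. By H\"older's inequality and Lemma~\ref{le:gain}, for every $y$,
\[
\alpha^3\le\Big(\int|v-y|^{-1}f_i^c\Big)^2\int|v-y|^2f_i^c\le(B_it)^2\int|v-y|^2f_i(t).
\]

(ii) For radial solutions of \eqref{eq:resc} we have $\EE'\le2\EE-c\,\EE^{3/2}$. By Lemma~\ref{le:pov} with $k=4$, we also have $H_2'\le(4+C\sqrt\EE)H_2-cH_2^{5/4}$. Finally, \eqref{eq:duh} and Lemma~\ref{le:gain} give
\[
M_{-1}(g_i(t))\le e^{-t}M_{-1}(g_i(0))+(1-e^{-t})B_i .
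\]
Take $A$ large, and then $A'$ large. The set of radial tuples with $\EE\le A$, $M_{-1}(g_i)\le A$ and $H_2\le A'$ is then nonempty, convex, compact and invariant. So it contains a stationary solution. This solution has positive energy because $M_{-1}$ is finite, and it has densities by Lemma~\ref{le:gain}.
\end{proof}

\section{The limit of disparate masses}\label{sec:lim}

From now on $J=3$, all measures are radial, and $t$ is the time of \eqref{eq:resc}.

\subsection{Choice of the mixtures}

Fix $\nu,\gamma\in(0,1]$ and $\kappa>0$, and put $\beta=9\pi\gamma/(16\nu)$. For small $\eps>0$ consider the values
\begin{equation}\label{eq:par}
\begin{aligned}
(m_1,m_2,m_3)&=\Big(\frac{2\nu}{3\eps^4},\,1,\,\frac{3\eps^4}{4\pi\beta}\Big),&\quad
(\sigma_1,\sigma_2,\sigma_3)&=\Big(\frac2{\eps^2},\,1,\,2\sqrt{\beta/\eps}\Big),\\
(n_1,n_2,n_3)&=\Big(\frac{\eps^2}\pi,\,\frac\nu{2\pi},\,\frac1{\eps^2}\Big),&
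1-e_{ij}&=\frac{3\kappa\,\eps^4}{4\sqrt2\,\pi\beta}.
\end{aligned}
\end{equation}
Let $\UU_\eps$ be the open set of mixtures for which each of $m_i,\sigma_i,n_i,1-e_{ij}$ differs from its value in \eqref{eq:par} by a factor in $(1-\eps,1+\eps)$. All estimates below are uniform on $\UU_\eps$. Unless stated otherwise, the constants in this section may depend on $\nu,\gamma,\kappa$, and $\eps$ is small in terms of these.

We measure the velocities of species $i$ in the unit $\lambda_i=\eps^{2-i}$. Thus $g_i$ now denotes the image under $v\mapsto v/\lambda_i$ of the solution of \eqref{eq:resc}. By \eqref{eq:rad},
\begin{equation}\label{eq:weak}
\frac d{dt}\int\Phi(r^2)\,g_i=\int2r^2\Phi'(r^2)\,g_i+\sum_j\iint K_{ij}\Phi(r,\rho)\,g_i(dv)\,g_j(dv_*),
\end{equation}
where, with $\mu=\mu_{ij}$, $\ell=\eps^{i-j}$ and $N_{ij}=2\pi n_j\sigma_{ij}^2\lambda_i$,
\[
K_{ij}\Phi=N_{ij}\,\Ex\big[|z|\big(\Phi(r^2+\Delta)-\Phi(r^2)\big)\big],\qquad z=a-\ell b,\qquad\Delta=-2\mu az+\mu^2z^2 .
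\]
Substituting \eqref{eq:par} gives the following as $\eps\to0$.
\begin{itemize}
\item For $i<j$, put $F_{ij}=N_{ij}\ell\mu$. Then $F_{12}\to3$, $F_{23}\to3$ and $F_{13}\to0$. Moreover $\ell\ge1/\eps$ and $\mu\ell^2=O(\eps^2)$.
\item For $i>j$, put $H_{ij}=N_{ij}\ell^2$ and $\tilde\mu=2-\mu$. Then $H_{21}\to2$, $H_{32}\to9\pi\gamma/16$ and $H_{31}\to0$. Moreover $\ell\le\eps$, $\tilde\mu=O(\eps^4)$ and $N_{ij}\tilde\mu=O(\eps)$.
\item For $i=j$, put $\chi_i=1-\mu_{ii}=O(\eps^4)$. Then $N_{11}\sim8/\eps$, $N_{22}\to\nu$, $N_{33}\sim8\pi\beta\eps^{-4}$ and $N_{33}\chi_3\to3\kappa/\sqrt2$.
\end{itemize}
We shall follow the four linear \emph{observables}
\[
Z=(X,p,q,Y)=\big(M_2(g_1),\,M_1(g_2),\,M_2(g_2),\,M_2(g_3)\big).
\]
We also put $s=\sqrt{8Y/(3\pi)}$, which is the mean speed of the Maxwellian with second moment $Y$. Note that $\varrho$ is a constant multiple of $X/Y$.

\subsection{Expansion of the collision operators}

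Let $\TT$ be the set of $\Phi\in C^2([0,\infty))$ with $\|\Phi\|:=\sup|\Phi'|+\sup|\Phi''|<\infty$. Put $W=(1+r)^3(1+\rho)^3$ and
\[
\FF\Phi(r)=8r\Phi'(r^2)+4r^3\Phi''(r^2),
\]
which equals $\nabla\cdot(|v|\nabla\varphi)$ for $\varphi(v)=\Phi(|v|^2)$. We write $K_{ij}(x^k)$ when $\Phi(x)=x^k$.

\begin{lem}\label{le:exp}
Let $\Phi\in\TT$.
\begin{itemize}
\item[(i)] If $i<j$, then
\[
\big|K_{ij}\Phi+\tfrac23F_{ij}r^2\rho\,\Phi'(r^2)\big|\le C\eps\|\Phi\|W,\qquad K_{ij}(x^2)\le C\eps(r^5+\rho^5).
\]
\item[(ii)] If $i>j$, then $|K_{ij}\Phi|\le C\|\Phi\|W$, and $K_{ij}\Phi-\frac16H_{ij}\rho^2\FF\Phi\to0$ locally uniformly in $(r,\rho)$. Moreover, with an absolute constant $C_0$,
\[
K_{ij}(x^2)\le C_0r^3\rho^2+C\eps(r^5+\rho^5).
\]
\item[(iii)] We have $|K_{ii}\Phi-N_{ii}\QQ\Phi|\le CN_{ii}\chi_i\|\Phi\|W$. The part of $K_{ii}(x)$ which is symmetric in $(r,\rho)$ equals $-N_{ii}\chi_i(1-\chi_i)\Ex|a-b|^3$.
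\end{itemize}
\end{lem}

\begin{proof}
We drop the indices. If $\Delta=\Delta_1+\Delta_2$, Taylor's formula gives
\begin{equation}\label{eq:tay}
|\Phi(r^2+\Delta)-\Phi(r^2)-\Phi'(r^2)\Delta_1|\le C\|\Phi\|\big(|\Delta_2|+\min(|\Delta_1|,\Delta_1^2)\big).
\end{equation}

(i) Take $\Delta_1=-2\mu az$ and $\Delta_2=\mu^2z^2$. We have $N=F/(\mu\ell)$ and $|z|\le r+\ell\rho\le\ell(r+\rho)$. By \eqref{eq:fric},
\[
N\,\Ex[|z|\Delta_1]=-\tfrac23Fr^2\rho-\tfrac12F\theta r^3/\ell,\qquad N|z|\Delta_2\le F\mu\ell^2(r+\rho)^3 .
\]
If $r\ge\ell\rho$, then $N|z||\Delta_1|\le CFr^3/\ell$. If $r\le\ell\rho$, then $N|z|\Delta_1^2\le CF\mu\ell^2r^2\rho^3$. With \eqref{eq:tay}, this proves the first bound.

For $\Phi(x)=x^2$ the increment is $2r^2\Delta+\Delta^2$. The term $2r^2\Delta_1$ has a nonpositive contribution. The others contribute at most $CF\mu\ell^2(r+\rho)^5$.

(ii) Here $\Delta=\Delta_1+\Delta_2$ with $\Delta_1=-2\mu\ell bz$ and $\Delta_2=-\mu\tilde\mu z^2$. Apply \eqref{eq:fric} with the roles of $a$ and $\ell b$ exchanged:
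\[
N\,\Ex[|z|\Delta_1]=2\mu H\big(\tfrac13\rho^2r+\tfrac14\theta\ell\rho^3\big),\qquad N|z||\Delta_2|\le C\eps(r+\rho)^3 .
\]
If $\ell\rho\le1$, then $N|z|\Delta_1^2\le CH\rho^2(1+r)^3$. If $\ell\rho\ge1$, then $N|z||\Delta_1|\le CH\rho^3(1+r)^2$. So $|K\Phi|\le C\|\Phi\|W$.

For bounded $r,\rho$ we have $\Delta=O(\eps)$ and
\[
N\,\Ex[|z|\Delta^2]=16H\,\Ex[b^2|a|^3]+o(1)=\tfrac43H\rho^2r^3+o(1).
\]
A second-order expansion then gives $K\Phi=H\rho^2(\frac43r\Phi'+\frac23r^3\Phi'')+o(1)$, as claimed.

For $\Phi(x)=x^2$, use the formula for $N\Ex[|z|\Delta_1]$, the sign $\Delta_2\le0$, and
\[
N|z|\Delta^2\le32H\rho^2|z|^3+8N\tilde\mu^2|z|^5 .
\]
The constant $C_0$ is absolute because $H\le3$.

(iii) The outgoing normal components are $a'=b+\chi(a-b)$ and $b'=a-\chi(a-b)$. Hence $\Delta=b^2-a^2+O(\chi(r+\rho)^2)$, and $a'^2+b'^2-a^2-b^2=-2\chi(1-\chi)(a-b)^2$.
\end{proof}

\subsection{Uniform propagation of fourth moments}

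The equations for the fourth moments involve the fifth moments of the other species, and the three species collide at very different rates. The following functional deals with both difficulties:
\[
\YY(g)=\max_i\Big(M_4(g_i)+\sqrt\eps\,\sum_j\frac{M_4(g_j)}{N_{jj}}\Big).
\]
For small $\eps$ it lies between $\max_iM_4(g_i)$ and twice this number. The set $\KK_K$ of radial triples with $\YY\le K$ is convex and weakly compact.

\begin{lem}\label{le:mom}
There is $K_0\ge100$, depending only on $\nu$, with the following property for small $\eps$. If $K\ge K_0$ and $g(0)\in\KK_K$, then $g(t)\in\KK_K$ as long as $X,q,Y\le12$.
\end{lem}

\begin{proof}
To leave room for the approximation of the data, we only assume $X,q,Y\le13$. Put $u_i=M_4(g_i)$ and $\Gamma=\sum_jM_5(g_j)$. Lemmas~\ref{le:pov} and~\ref{le:exp} give
\[
u_i'\le4u_i+26\,C_0M_3(g_i)+N_{ii}\big(C_1u_i-2c_1M_5(g_i)\big)+C\eps\Gamma,
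\]
with absolute constants $C_1,c_1$. Since $N_{ii}\ge\nu/2$, Young's inequality gives $A=A(\nu)$ such that
\[
u_i'\le N_{ii}\big(A-c_1M_5(g_i)\big)+C\eps\Gamma .
\]
For small $\eps$, the sum $U=\sum_ju_j/N_{jj}$ therefore satisfies $U'\le3A-c_1\Gamma/2$. Hence
\[
(u_i+\sqrt\eps\,U)'\le N_{ii}\big(A-c_1u_i^{5/4}\big)+3A\sqrt\eps .
\]
If $i$ realizes the maximum in $\YY$, then $u_i\ge\YY/2$. So the right side is negative when $\YY\ge K_0$, provided that $c_1(K_0/2)^{5/4}\ge A+1$ and $\eps$ is small.
\end{proof}

\subsection{Thermalization}

We use a theorem of Lu and Mouhot \cite[Section~1]{LM}. Let $h(t)$, $t\ge0$, be a measure solution of the elastic hard-sphere Boltzmann equation in $\R^3$ which conserves mass, momentum and energy and is not a Dirac mass. Let $\mathcal M$ be the Maxwellian with the same invariants. Then $\|h(t)-\mathcal M\|_{TV}\le Ce^{-ct}$, where $c,C>0$ depend only on these invariants.

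\begin{lem}\label{le:max}
For all $A,\eta>0$ there is $\delta>0$ with the following property. Let $N>0$, and let $g(t)$, $t_0-1/(\delta N)\le t\le t_0$, be radial probability measures such that $M_3(g)\le A$ and
\[
\Big|\frac d{dt}\int\Phi(r^2)\,g-N\langle\QQ(g),\Phi\rangle\Big|\le\delta N\|\Phi\|\qquad\text{for all }\Phi\in\TT,
\]
in the time-integrated sense. Then $g(t_0)$ is within $\eta$, in the bounded-Lipschitz norm, of the centered Maxwellian with the same energy. Moreover $|M_1-\sqrt{8M_2/(3\pi)}|\le\eta$ at time $t_0$.
\end{lem}

\begin{proof}
We may take $N=1$ and $t_0=0$. Suppose the statement fails for a sequence $g^k$ with $\delta_k\to0$. The family is tight and equicontinuous, so a subsequence converges weakly, locally uniformly on $(-\infty,0]$, to some $h$. The first and second moments converge too.

Compactly supported test functions show that $h$ solves the elastic equation; by rotation invariance, radial test functions suffice. The choice $\Phi(x)=x$ shows that its energy is constant. If the energy is zero, then $h(0)=\delta_0$, which is the degenerate Maxwellian. Otherwise we apply the theorem of Lu and Mouhot from time $-t$ and let $t\to\infty$. It shows that $h(0)$ is a Maxwellian. In both cases we have a contradiction.
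\end{proof}

\subsection{Convergence to the limit system}

Put $\CC(g)=\langle\QQ(g),\sqrt{\cdot}\,\rangle$, the rate at which elastic collisions change the mean speed. A \emph{limit solution} is a continuous curve $(X,g,s)$ with the following properties. We have $X\ge0$ and $s>0$, and $g$ is a radial probability measure with $M_4(g)\le K$. The system \eqref{eq:lim} holds, its second equation being tested against all $\Phi\in\TT$. Finally,
\begin{equation}\label{eq:p}
p'=X-(s-1)p+\nu\,\CC(g).
\end{equation}
Its observables are $(X,p,q,Y)$ with $Y=3\pi s^2/8$. We shall not need uniqueness of limit solutions.

\begin{prop}\label{pr:conv}
Let $\eps_k\to0$. Let $g^k$ be solutions for mixtures in $\UU_{\eps_k}$ which stay in $\KK_K$ on $[0,T_k]$, where $T_k\to T$, and assume $Y^k(0)\ge1$. Along a subsequence, their observables converge uniformly to those of a limit solution on $[0,T]$. Moreover, uniformly on $\KK_K$,
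\begin{equation}\label{eq:Xeps}
X'=2X(1-p)+o(1)\qquad\text{as }\eps\to0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: compactness.} We extend $g^k$ as a constant after $T_k$. Lemma~\ref{le:exp} with $\Phi(x)=x$ gives \eqref{eq:Xeps}. The same lemma shows that $X^k$, $Y^k$ and $\int\Phi\,g_2^k$, for $\Phi\in\TT$, are uniformly Lipschitz in time. Along a subsequence, $X^k\to X$, $Y^k\to Y$ and $g_2^k\to g$ weakly, uniformly in time. The functions $p^k$ and $q^k$ then converge uniformly as well.

\emph{Step 2: the light species.} By Lemma~\ref{le:exp},
\[
\Big|\frac d{dt}\int\Phi\,g_3^k-N_{33}\langle\QQ(g_3^k),\Phi\rangle\Big|\le C\|\Phi\|,
\]
and $N_{33}\to\infty$. By Lemma~\ref{le:max}, for each $t\in(0,T)$ the measure $g_3^k(t)$ tends to the Maxwellian with second moment $Y(t)$. Its mean speed is $s$, and for this Maxwellian the average of $\Ex|a-b|^3$ is $\pi s^3/\sqrt8$.

\emph{Step 3: the three equations.} The weight $W$ is uniformly integrable because the fourth moments are bounded. So Lemma~\ref{le:exp} lets us pass to the limit in the time integral of \eqref{eq:weak}. For $i=1$ and $i=2$ we get the first two equations of \eqref{eq:lim}. For $i=3$ and $\Phi(x)=x$ we get
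\[
Y'=2Y+\frac43\cdot\frac{9\pi\gamma}{16}\,qs-\frac{3\kappa}{\sqrt2}\cdot\frac{\pi s^3}{\sqrt8}
=2Y+\frac{3\pi}4(\gamma qs-\kappa s^3).
\]
Thus $Y$ stays positive, and this is the third equation.

\emph{Step 4: the mean speed.} Test the limit equation with $\Phi(x)=\sqrt{x+\eta^2}$. Then $\FF\Phi=4\vartheta-\vartheta^3$ with $\vartheta=r/\sqrt{r^2+\eta^2}$. Letting $\eta\to0$ gives, in the integrated sense,
\begin{equation}\label{eq:p1}
p'=X\big(1-g(\{0\})\big)-(s-1)p+\nu\,\CC(g).
\end{equation}
It remains to exclude the atom. For this we use the test function $|v|$ before passing to the limit.

The mean of $|x|$ on a sphere of radius $A$ whose center is at distance $B$ from $0$ is a number $S(A,B)$ given by
\[
A\,S(A,B)=A^2+\tfrac13B^2-(B-A)_+^3/(3B).
\]
If $\mu=2$, then \eqref{eq:sphere} has $v'=v_*+|u|\xi$. Let $|v_*|=\bar\rho$, and average over the direction of $v_*$. The mean of $|u|^2$ is $r^2+\bar\rho^2$, and $r$ times the mean of $|u|$ is $rS(r,\bar\rho)\le r^2+\bar\rho^2/3$. Also $|u|\ge\bar\rho$ when $r\ge2\bar\rho$. So the mean of $|u|\,(S(|u|,\bar\rho)-r)$ is at least $\bar\rho^2(1-\frac13\mathbf 1_{r<2\bar\rho})$.

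Replacing $\mu=2$ by $\mu_{21}$ moves $v'$ by at most $\tilde\mu|z|$. Taking $\bar\rho=\eps\rho$, we conclude that
\[
K_{21}(\sqrt x)\ge\tfrac12H_{21}\rho^2\big(1-\tfrac13\mathbf 1_{r<2\eps\rho}\big)-C\eps(r+\rho)^2 .
\]
For collisions with species $3$ we use $|v'|\ge v'\cdot v/r=r-\mu az/r$ and \eqref{eq:fric}. They give
\[
K_{23}(\sqrt x)\ge-F_{23}\big(\tfrac13r\rho+\tfrac14\eps r^2\big).
\]
Finally, $K_{22}(\sqrt x)=N_{22}\QQ(\sqrt x)+O(\eps^4(r+\rho)^2)$.

By weak convergence and the moment bounds,
\[
\limsup_k\iint\rho^2\,\mathbf 1_{r<2\eps_k\rho}\;g_2^k(dv)\,g_1^k(dv_*)\le X\,g(\{0\}).
\]
We deduce, again in the integrated sense,
\[
p'\ge X\big(1-\tfrac13g(\{0\})\big)-(s-1)p+\nu\,\CC(g).
\]
Comparison with \eqref{eq:p1} shows that $X\,g(\{0\})=0$ for almost every $t$. This proves \eqref{eq:p}.
\end{proof}

\begin{rem}\label{re:stop}
We use the proposition as follows. Suppose that a statement about solutions starting in $\KK_K$, with $K\ge K_0$, fails along a sequence $\eps_k\to0$. Stop these solutions at a fixed time $T$, or earlier if $\max(X,q,Y)$ reaches $12$. By Lemma~\ref{le:mom} they stay in $\KK_K$ until then. We obtain a limit solution with $X,q,Y\le12$, which is defined up to time $T$ or up to a time when $\max(X,q,Y)=12$. We call it a \emph{stopped} limit solution.
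\end{rem}

\subsection{Estimates on limit solutions}

\begin{lem}\label{le:lim}
There are absolute constants $A_0,c_0>0$ such that every limit solution with $q\le12$ satisfies
\begin{gather}
q'=\tfrac83Xp-2(s-1)q,\label{eq:q}\\
|\CC(g)|\le q,\qquad\CC(g)\ge\tfrac14\big(\tfrac23q-p^2\big),\label{eq:C}\\
M_3'\le60X-3(s-1)M_3+\nu(A_0-c_0M_3),\label{eq:M3}\\
\Big|\frac d{dt}\int\Phi\,g-\nu\langle\QQ(g),\Phi\rangle\Big|\le4(1+M_3)(X+|s-1|)\,\|\Phi\|\quad(\Phi\in\TT),\label{eq:err}
\end{gather}
where $M_3=M_3(g)$.
\end{lem}

\begin{proof}
Formulas \eqref{eq:q} and \eqref{eq:err} are read off \eqref{eq:lim}. Since $M_4(g)$ is bounded, the test function $\Phi(x)=x^{3/2}$ is allowed, by dominated convergence. It has $\FF\Phi=15r^2$, and Lemma~\ref{le:pov} with $k=3$ gives \eqref{eq:M3}. An elastic collision changes the speed by at most $|a-b|$, which gives $|\CC|\le2q/3$.

For the lower bound on $\CC$, let $r\ge\rho>0$. Averaging over the signs of $a$ and $b$ replaces $|a-b|$ by $\max(|a|,|b|)$. Take $x=r^2+b^2-a^2$ as a new variable in place of the larger of $|a|,|b|$. Under the weight $|a-b|$, the variable $x$ then has density
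\[
\frac1{2r\rho}\min\big(\rho,\sqrt x,\sqrt{r^2+\rho^2-x}\,\big)\qquad\text{on }(0,r^2+\rho^2).
\]
This density is symmetric about the midpoint, and its mass is $\frac12(r+\rho^2/(3r))$.

Let $k(r,\rho)=2\big[\QQ(\sqrt x)(r,\rho)+\QQ(\sqrt x)(\rho,r)\big]$, so that $\CC(g)=\frac14\iint k\,g\,g$. By homogeneity we take $r=1$. Split the integral at $x=\rho^2$ and $x=1$, and use $\sqrt x\ge1$ on the last piece:
\begin{align*}
k(1,\rho)&\ge\frac2\rho\Big(\frac{\rho^4}2+\frac23\rho(1-\rho^3)+\frac23\rho^3\Big)-(1+\rho)\Big(1+\frac{\rho^2}3\Big)\\
&=\frac13-\rho+\rho^2-\frac23\rho^3\ \ge\ \frac{1+\rho^2}3-\rho .
\end{align*}
Thus $k(r,\rho)\ge(r^2+\rho^2)/3-r\rho$ for all $r,\rho$, which proves \eqref{eq:C}.
\end{proof}

\section{Non-uniqueness of the self-similar profile}\label{sec:two}

In this section we prove Theorem~\ref{th:two}. We take $\gamma=1$ and $\kappa=9/4$. For $X=0$, the equations for $q$ and $s$ then have the equilibrium $q=5/4$, $s=1$. This choice uses \eqref{eq:key}, since
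\[
\frac{3\pi}8<\frac54<\frac43 .
\]
At $q=5/4$, a Maxwellian has $p>1$, so that $X$ decays. An exponential law has $p<1$, so that $X$ grows.

\subsection{The exponential regime}

For $\nu=0$, the equations for $(X,p,q,s)$ form a closed system. It has the equilibrium
\[
p=1,\qquad q=\tfrac43,\qquad s_*=\tfrac29(1+\sqrt{13})>1,\qquad X_*=s_*-1>0 .
\]
This equilibrium is linearly stable. Indeed, $V=q-\frac43p^2$ satisfies $V'=-2(s-1)V$, which accounts for one negative eigenvalue. On $V=0$ the linearized system is
\[
\hat X'=-2X_*\hat p,\qquad\hat p'=\hat X-X_*\hat p-\hat s,\qquad\hat s'=\tfrac83\hat p-(2\kappa s_*-1)\hat s .
\]
Along it,
\[
\frac12\frac d{dt}\Big(\frac{\hat X^2}{2X_*}+\hat p^2+\frac38\hat s^2\Big)=-X_*\hat p^2-\frac38(2\kappa s_*-1)\hat s^2 ,
\]
and only the zero solution has $\hat p\equiv\hat s\equiv0$. So the other three eigenvalues have negative real part.

Let $Z_*$ be this equilibrium in the coordinates $Z=(X,p,q,Y)$. A positive $\nu$ only adds the term $\nu\,\CC(g)$, which is bounded by $\nu q$. Hence there is a Euclidean norm on $\R^4$ such that, for limit solutions near $Z_*$,
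\[
\frac d{dt}|Z-Z_*|\le-c\,|Z-Z_*|+C\nu .
\]
Fix $r_2>0$ so small that, on the ball $|Z-Z_*|\le2r_2$, this inequality holds and $X_*/2\le X\le2$, $q\le2$, $1\le Y\le2$. Then fix $\nu\le\min(1,cr_2/(4C))$. Every limit solution with $|Z(0)-Z_*|\le r_2$ satisfies
\begin{equation}\label{eq:trapII}
|Z(t)-Z_*|\le r_2e^{-ct}+r_2/4 .
\end{equation}
We define
\[
B_0^\II=\{|Z-Z_*|\le r_2/2\},\quad B_1^\II=\{|Z-Z_*|<r_2\},\quad B_2^\II=\{|Z-Z_*|\le2r_2\},
\]
and we set $K=K_0(\nu)+1$.

\subsection{The Maxwellian regime}

For $X=0$, the Jacobian matrix of the system for $(q,s)$ at $(5/4,1)$ is
\[
\begin{pmatrix}0&-5/2\\1&-7/2\end{pmatrix},
\]
which is stable. Put $\tilde Z=(q-5/4,\,Y-3\pi/8)$. There is a Euclidean norm on $\R^2$ such that, for small $\tilde Z$,
\begin{equation}\label{eq:lyapI}
\frac d{dt}|\tilde Z|\le-c\,|\tilde Z|+CX .
\end{equation}

Let $\delta$ be given by Lemma~\ref{le:max} for $A=K$ and $\eta=1/100$, and put $T_0=1/(\delta\nu)$. Note that $\sqrt{10/(3\pi)}>1.03$. So we can fix $r_1\le X_*/(4D)$ such that, on the set
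\[
B_2^\I=\{X\le r_1,\ |\tilde Z|\le2r_1\},
\]
inequality \eqref{eq:lyapI} holds and
\[
\sqrt{8q/(3\pi)}\ge1.02,\qquad4(1+K)(X+|s-1|)\le\delta\nu,\qquad q\le2,\qquad1\le Y\le2 .
\]
Choose $x_1>0$ with $x_1e^{2T_0}\le r_1\min(1/2,\,c/(4C))$, and define
\[
B_0^\I=\{X\le x_1/2,\ |\tilde Z|\le r_1/2\},\qquad B_1^\I=\{X<x_1,\ |\tilde Z|<r_1\}.
\]

Consider a limit solution starting in the closure of $B_1^\I$, for as long as it stays in $B_2^\I$. For $t\le T_0$ we have $X\le x_1e^{2t}$. For $t\ge T_0$, Lemma~\ref{le:max} applies on $[t-T_0,t]$ by \eqref{eq:err}, and it gives $p\ge1.01$. Therefore
\begin{equation}\label{eq:trapI}
X(t)\le x_1e^{2T_0}e^{-(t-T_0)_+/50},\qquad|\tilde Z(t)|\le r_1e^{-ct}+r_1/4 .
\end{equation}
In particular the solution never leaves $B_2^\I$.

\subsection{Proof of Theorem \ref{th:two}}

The argument is the same in the two regimes, so we omit the superscript. By \eqref{eq:trapII} and \eqref{eq:trapI}, there is $T$ with the following property. Limit solutions starting in the closure of $B_1$ satisfy the inequalities defining $B_2$ at all times, and those defining $B_0$ for $t\ge T$, with a fixed margin in both cases.

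We apply Proposition~\ref{pr:conv} as in Remark~\ref{re:stop}. For small $\eps$ and every mixture in $\UU_\eps$, a solution starting in $\KK_K$ with $Z(0)\in B_1$ has $Z\in B_2$ on $[0,2T]$ and $Z\in B_0$ on $[T,2T]$. It stays in $\KK_K$ by Lemma~\ref{le:mom}. Since $B_0\subset B_1$, we can restart at time $T$ and iterate. Hence
\begin{equation}\label{eq:trap}
Z(t)\in B_2\quad\text{for all }t\ge0,\qquad Z(t)\in B_0\quad\text{for all }t\ge T .
\end{equation}

Let $S_k=\{g\in\KK_{K_0}:Z(g)\in B_k\}$ for $k=0,1,2$. These sets are convex, $S_0$ and $S_2$ are compact, and $S_1$ is open in $S_2$. They are nonempty: take Maxwellians, except for $g_2$ in regime II, where we take the law proportional to $e^{-3|v|}$. By \eqref{eq:trap}, Lemma~\ref{le:mom} and the consequence of Theorem~\ref{th:horn}, the set $S_0$ contains a stationary solution. It has densities by Lemma~\ref{le:gain}.

This gives the profiles $G^\I$ and $G^\II$. Each belongs to the open set $\OO=\{\YY<K,\ Z\in B_1\}$ of its regime. By \eqref{eq:trap}, solutions starting in $\OO^\I$ have $X/Y\le r_1$ at all times. Those starting in $\OO^\II$ have $X/Y\ge X_*/4\ge Dr_1$. Finally, the $e_{ij}$ tend to $1$ as $\eps\to0$, and they are all equal for the mixture \eqref{eq:par}. \qed

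\section{Log-periodic cooling}\label{sec:osc}

In this section we prove Theorem~\ref{th:osc}. We take
\[
\kappa=\frac1{1+d},\qquad\gamma=d^2,
\]
and we choose four small parameters in the order $x_0$, $\nu$, $d$, $\eps$. Each is small in terms of the previous ones. We put $K=K_0(\nu)+1$, which does not depend on $d$. The constants in the symbol $O(\cdot)$ are absolute.

A cycle consists of a burst of $X$, which heats species $2$; then the thermalization of species $2$; then a long period of cooling, at the end of which $X$ grows again. Put
\[
y=\sqrt{\frac{8q}{3\pi}},\qquad w=\frac8{3\pi}\Big(q+\frac{16}3(1-p)\Big).
\]
Thus $y$ is the mean speed that species $2$ would have if it were Maxwellian. The affine function $w$, evaluated before a burst, predicts the value of $y^2$ after it. Our Poincar\'e section is the convex set of observables
\[
\Sigma=\Big\{X=x_0,\quad\frac1{10}\le p\le\frac9{10},\quad\frac{36}{25}\le w\le9,\quad|s-1-d|\le d^{3/2}\Big\}.
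\]
We also put $T_1=2/x_0$ and $E=\frac43X+q+s^2/d^2$.

\subsection{One cycle of the limit system}

\begin{prop}\label{pr:cycle}
For $x_0,\nu,d$ chosen as above, there is $T$ such that every stopped limit solution starting in $\Sigma$ has the following properties.
\begin{itemize}
\item[(a)] There is $t_*\in(T_1,T)$ such that $X<x_0$ on $[T_1,t_*)$ and $X(t_*)=x_0$. At time $t_*$ all the inequalities defining $\Sigma$ are strict.
\item[(b)] On $[0,t_*]$ we have $X,q\le11$ and $1.1\le Y\le1.3$. In particular the solution is defined beyond $t_*$.
\item[(c)] On $[0,t_*]$ we have $\max X\ge1/200$ and $\max E-\min E\ge2$.
\end{itemize}
\end{prop}

\begin{proof}
In the proof, $w$ denotes the initial value of $w$ unless a time is indicated. The estimates in each step give the bounds in (b), so the solution is not stopped along the way.

\emph{Step 0: the light species.} Put $\zeta=(s-1-d)/d^2$. Then
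\begin{equation}\label{eq:zeta}
\zeta'=-\frac s{1+d}\,\zeta+q .
\end{equation}
Since $q\le12$, the bound $|\zeta|\le d^{-1/2}$ is preserved for small $d$, and it is strict for $t>0$. Thus $|s-1-d|\le d^{3/2}$ and $0<s-1\le2d$ at all times. From \eqref{eq:q} and $p,y\le\sqrt q$ we get
\begin{equation}\label{eq:y}
0\le y'+(s-1)y\le\tfrac43X .
\end{equation}

\emph{Step 1: the burst.} First drop the terms in $\nu$ and $s-1$, so that
\[
X'=2X(1-p),\qquad p'=X,\qquad q'=\tfrac83Xp .
\]
Then $X+(1-p)^2$ and $q-\frac43p^2$ are constant. Let $\alpha=1-p(0)\in[\frac1{10},\frac9{10}]$. The function $p$ increases, and $X\ge x_0$ until $p=1+\alpha$. This happens no later than time $1.8/x_0$. On the way, $X$ reaches its maximum $x_0+\alpha^2\in[\frac1{100},1]$.

Afterwards $X'\le-X/5$ and $1+\alpha\le p\le1+\alpha+5x_0$. So, for small $x_0$,
\[
X(T_1)\le x_0e^{-0.04/x_0}\le\frac{x_0}4,\qquad
q(T_1)=q(0)+\frac{16}3\alpha+O(x_0)=\frac{3\pi}8w+O(x_0).
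\]
The dropped terms are $O(\nu+d)$, and $T_1$ depends only on $x_0$. By Gronwall's lemma, for small $\nu$ and $d$ the limit solution satisfies $\max_{[0,T_1]}X\ge1/200$ and
\begin{equation}\label{eq:T1}
X(T_1)\le x_0/2,\qquad p(T_1)>1.05,\qquad y(T_1)=\sqrt w+O(x_0).
\end{equation}

\emph{Step 2: thermalization.} Put $A=A_0/c_0+61$. Let $\delta$ be given by Lemma~\ref{le:max} for this $A$ and for $\eta=x_0$. It is important that $\delta$ depends only on $x_0$. Put
\[
x_1=\frac{\delta\nu}{8(1+A)} .
\]
We take $\nu$ so small that $21x_1<x_0$ and $\nu\ln(x_0/x_1)\le x_0$. We also require $2d\le x_1$ and $d\le\nu$. Choose $t_1>T_1$ with
\[
Ke^{-c_0\nu(t_1-T_1)}\le1,\qquad x_0e^{-(t_1-T_1)/10}\le x_1,
\]
and put $t_2=t_1+1/(\delta\nu)$. These times do not depend on $d$.

We claim that $p\ge1.05$ on $[T_1,t_2]$. As long as this holds, $X'\le-X/10$, so $\int_{T_1}^tX\le5x_0$. By \eqref{eq:y} and \eqref{eq:T1}, $y=\sqrt w+O(x_0)$ for small $d$. Since $\frac{3\pi}8\cdot\frac{36}{25}>1.69$, this gives $q\ge1.68$. At a time when $p=1.05$, \eqref{eq:p} and \eqref{eq:C} then give
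\[
p'\ge-2.1\,d+\tfrac\nu4(1.12-1.1025)>0
\]
for small $d$. This proves the claim. Hence $X\le x_1/2$ on $[t_1,t_2]$, and $y(t_2)=\sqrt w+O(x_0)$. Also $X'\ge-6X$, so $|\ln X(t_2)|$ is bounded independently of $d$.

By \eqref{eq:M3}, we have $M_3(g(t))\le A$ for $t\ge t_1$, as long as $\int_{T_1}^tX\le1$. So \eqref{eq:err} and Lemma~\ref{le:max} give
\begin{equation}\label{eq:py}
|p(t)-y(t)|\le x_0\qquad\text{if }t\ge t_2,\quad X\le x_1\text{ on }[t_1,t],\quad\int_{T_1}^tX\le1 .
\end{equation}

\emph{Step 3: slow cooling.} Let $t_3$ be the first time after $t_2$ at which one of the following occurs:
\[
X=x_1,\qquad\int_{t_2}^tX=x_0,\qquad t=t_2+5/d .
\]
Put $\bar y(t)=\sqrt w\,e^{-d(t-t_2)}$. On $[t_2,t_3]$, Step 0, \eqref{eq:y} and \eqref{eq:py} give, for small $d$,
\[
y=\bar y+O(x_0),\qquad p=\bar y+O(x_0).
\]
Let $h(x)=x-\ln x$. Integrating $(\ln X)'=2(1-p)$, and using $d\,|\ln X(t_2)|\le x_0$, we find
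\begin{equation}\label{eq:h}
\frac d2\ln X(t)=h(\bar y(t))-h(\sqrt w)+O(x_0).
\end{equation}
We distinguish three consecutive periods.
\begin{itemize}
\item While $\bar y\ge1.1$, we have $X'\le-X/10$.
\item While $0.9\le\bar y\le1.1$, we have $h(\bar y)<1.006$ and $h(\sqrt w)\ge h(1.2)>1.017$. So \eqref{eq:h} gives $X\le e^{-1/(100d)}$.
\item While $\bar y\le0.9$, we have $X'\ge X/10$.
\end{itemize}
It follows that $\int_{t_2}^{t_3}X\le21x_1<x_0$ for small $d$. Next, $t_3=t_2+5/d$ is impossible. Indeed, we would then have $h(\bar y)\ge5-\ln3>3.9$ and $h(\sqrt w)\le h(3)<2$, and \eqref{eq:h} would give $X>1$. Therefore $X(t_3)=x_1$, and $t_3$ belongs to the third period.

Let $x\in(0,1)$ be the solution of $h(x)=h(\sqrt w)$. We have $h(1/\tau)<h(\tau)$ for $\tau>1$, and $h(1/8)>h(3)$. Since $h$ decreases on $(0,1)$, this gives
\[
\frac18<x<\frac1{\sqrt w}\le\frac56 .
\]
Moreover $|h'|\ge1/9$ on $(0,0.9]$. So \eqref{eq:h} at time $t_3$, together with $d\,|\ln x_1|\le x_0$, yields
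\[
p(t_3)=x+O(x_0),\qquad y(t_3)=x+O(x_0).
\]

\emph{Step 4: return to the section.} After $t_3$, and as long as $p\le0.9$, we have $X'\ge X/5$. So $X$ reaches $x_0$ within a time $5\ln(x_0/x_1)$, and the integral of $X$ over this stretch is at most $5x_0$. By \eqref{eq:p} and \eqref{eq:y}, the functions $p$ and $y$ change by
\[
O\big(x_0+(\nu+d)\ln(x_0/x_1)\big)=O(x_0).
\]
In particular $p$ does stay below $0.9$. At the time $t_*$ when $X=x_0$ we thus have
\[
p(t_*)=x+O(x_0),\qquad w(t_*)=x^2+\frac{128}{9\pi}(1-x)+O(x_0).
\]
The function $x^2+\frac{128}{9\pi}(1-x)$ decreases on $[0,1]$. On $[\frac18,\frac56]$ it is therefore less than $5$, and at least
\[
\frac{25}{36}+\frac{64}{27\pi}>1.448>\frac{36}{25} .
\]
So for small $x_0$ the inequalities defining $\Sigma$ are strict at $t_*$. This proves (a) and (b), with $T=t_2+5/d+5\ln(x_0/x_1)+1$.

\emph{Step 5: the energy.} On $[t_2,t_3]$ we have $q'=O(x_0)$, and \eqref{eq:zeta} reads $\zeta'=-\zeta+q+O(d)$. Put $t_4=t_2+d^{-1/2}$, which is less than $t_3$. On $[t_4,t_3]$ we get $\zeta=q+O(x_0)$, and hence
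\[
E=(1+d)^2/d^2+3q+O(x_0).
\]
Since $q(t_4)\ge1.68$ and $q(t_3)\le\frac{3\pi}8\cdot\frac{25}{36}+O(x_0)\le0.83$, this completes (c).
\end{proof}

\subsection{Proof of Theorem \ref{th:osc}}

Let $\Sigma_\eps=\{g\in\KK_K:Z(g)\in\Sigma\}$, which is convex and compact. It contains the triple of Maxwellians $g^\circ$ with $X=x_0$, $p=1/2$ and $s=1+d$. For this triple $w=\frac14+\frac{64}{9\pi}$, and all the inequalities defining $\Sigma_\eps$ are strict.

We claim that, for small $\eps$ and every mixture in $\UU_\eps$, each solution starting in $\Sigma_\eps$ has the following properties:
\begin{itemize}
\item $X(T_1)<x_0$, and there is a first time $t_*^\eps\in(T_1,T)$ at which $X=x_0$;
\item $g(t_*^\eps)\in\Sigma_\eps$;
\item on $[0,t_*^\eps]$ we have $1\le Y\le2$, $\max X\ge1/300$ and $\max E-\min E\ge1$.
\end{itemize}
Suppose not. Remark~\ref{re:stop} then gives a sequence of counterexamples whose observables converge uniformly to those of a stopped limit solution starting in $\Sigma$. By Proposition~\ref{pr:cycle}, this limit is defined beyond $t_*$ and has $X<x_0$ on $[T_1,t_*)$. It also has $X'(t_*)\ge x_0/5$. So the return times exist and converge to $t_*$. The strict inequalities in the proposition, together with Lemma~\ref{le:mom}, then give all the properties for large $k$. This contradiction proves the claim.

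By \eqref{eq:Xeps}, we have $X'\ge x_0/10$ on $\Sigma_\eps$. The return is therefore transversal. By Proposition~\ref{pr:cauchy}, the time $t_*^\eps$ and the map $g(0)\mapsto g(t_*^\eps)$ are continuous on $\Sigma_\eps$. Schauder's theorem gives a fixed point of this map, that is, a periodic solution of \eqref{eq:resc}. It is not stationary, because $X$ takes the value $x_0$ and a value at least $1/300$. It has densities by Lemma~\ref{le:gain}. This proves (i).

For (ii), consider the data with $\YY<K$ and $X<x_0$ whose observables lie in a small open ball around $Z(g^\circ)$. They form an open set of radial data, and this set contains triples of Maxwellians. For fixed $\eps$, the observables have bounded time derivatives on $\KK_K$, and $X'\ge x_0/10$ near $Z(g^\circ)$. So, if the ball is small enough, these solutions reach $\Sigma_\eps$. They then go through infinitely many cycles, each lasting between $T_1$ and $T$.

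In each cycle, $X/Y$ takes a value at most $x_0$ and a value at least $1/600$. Choosing $x_0\le1/(600D)$ gives $\limsup\varrho\ge D\liminf\varrho$. The lower limit is positive by Theorem~\ref{th:haff}.

Finally, by \eqref{eq:par}, the energy of the solution of \eqref{eq:resc} is
\[
\sum_in_im_i\lambda_i^2M_2(g_i)=\frac\nu{2\pi}\Big(\frac43X+q+\frac{s^2}\gamma\Big)+O_{\nu,d}(\eps)=\frac\nu{2\pi}E+O_{\nu,d}(\eps).
\]
For small $\eps$ it varies by at least $\nu/(4\pi)$ in each cycle. In the original time variable this quantity is $(1+t)^2\EE(t)$, which therefore has no limit. \qed

\section{Perspectives}

We close with three questions.

The first concerns two species. Our construction uses a third species to control the energy of species $2$ independently of its shape. We do not know whether a binary mixture always has a unique and attracting profile.

The second concerns the size of the effect. It would be useful to know how close the masses and diameters can be, and how inelastic the collisions, before the two phenomena disappear. A numerical study must follow the shape of the distributions, since the mechanism rests on the gap in \eqref{eq:key}.

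The third concerns the finer dynamics. We expect that each trapping set of Section~\ref{sec:two} contains a single attracting profile, and that the periodic solution is orbitally stable, also for non-radial perturbations. Several heavy species would give return maps in higher dimension, and one may ask whether the cooling can then be chaotic.

\begin{thebibliography}{99}

\bibitem{ABCLT} R. Alonso, V. Bagland, J. A. Ca\~nizo, B. Lods, S. Throm, One-dimensional inelastic Boltzmann equation: stability and uniqueness of self-similar $L^1$-profiles for moderately hard potentials, arXiv:2408.04069.

\bibitem{AL} R. Alonso, B. Lods, Two proofs of Haff's law for dissipative gases: the use of entropy and the weakly inelastic regime, arXiv:1104.4877.

\bibitem{BCT} A. V. Bobylev, C. Cercignani, G. Toscani, Proof of an asymptotic property of self-similar solutions of the Boltzmann equation for granular materials, \emph{J. Stat. Phys.} 111 (2003).

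\bibitem{Car} T. Carleman, Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann, \emph{Acta Math.} 60 (1933).

\bibitem{DHGD} S. R. Dahl, C. M. Hrenya, V. Garz\'o, J. W. Dufty, Kinetic temperatures for a granular mixture, \emph{Phys. Rev. E} 66 (2002); arXiv:cond-mat/0205413.

\bibitem{DK} L. D'Alessio, P. L. Krapivsky, Light impurity in an equilibrium gas, \emph{Phys. Rev. E} 83 (2011); arXiv:1009.3814.

\bibitem{DL} P. Degond, B. Lucquin-Desreux, The asymptotics of collision operators for two species of particles of disparate masses, \emph{Math. Models Methods Appl. Sci.} 6 (1996).

\bibitem{EB} M. H. Ernst, R. Brito, Scaling solutions of inelastic Boltzmann equations with over-populated high energy tails, \emph{J. Stat. Phys.} 109 (2002).

\bibitem{GGG} M. Garc\'ia Chamorro, R. G\'omez Gonz\'alez, V. Garz\'o, Kinetic theory of polydisperse granular mixtures: influence of the partial temperatures on transport properties. A review, arXiv:2205.08484.

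\bibitem{GD} V. Garz\'o, J. W. Dufty, Homogeneous cooling state for a granular mixture, \emph{Phys. Rev. E} 60 (1999).

\bibitem{Haff} P. K. Haff, Grain flow as a fluid-mechanical phenomenon, \emph{J. Fluid Mech.} 134 (1983).

\bibitem{Horn} W. A. Horn, Some fixed point theorems for compact maps and flows in Banach spaces, \emph{Trans. Amer. Math. Soc.} 149 (1970), 391--404.

\bibitem{LM} X. Lu, C. Mouhot, On measure solutions of the Boltzmann equation, Part II: Rate of convergence to the equilibrium, \emph{J. Differential Equations} 258 (2015); arXiv:1306.0764.

\bibitem{MM06} S. Mischler, C. Mouhot, Cooling process for inelastic Boltzmann equations for hard spheres, Part II: Self-similar solutions and tail behavior, \emph{J. Stat. Phys.} 124 (2006); arXiv:math/0607536.

\bibitem{MM09} S. Mischler, C. Mouhot, Stability, convergence to self-similarity and elastic limit for the Boltzmann equation for inelastic hard spheres, \emph{Comm. Math. Phys.} 288 (2009); arXiv:math/0701449.

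\bibitem{MMR} S. Mischler, C. Mouhot, M. Rodriguez Ricard, Cooling process for inelastic Boltzmann equations for hard spheres, Part I: The Cauchy problem, \emph{J. Stat. Phys.} 124 (2006); arXiv:math/0607535.

\bibitem{MW} S. Mischler, B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

\bibitem{RT} T. Rey, T. Tenna, The Boltzmann equation for a multi-species inelastic mixture, arXiv:2410.17027.

\bibitem{SD} A. Santos, J. W. Dufty, Critical behavior of a heavy particle in a granular fluid, \emph{Phys. Rev. Lett.} 86 (2001). See also Strong breakdown of equipartition in uniform granular mixtures, arXiv:cond-mat/0608604.

\bibitem{UKAZ} H. Uecker, W. T. Kranz, T. Aspelmeier, A. Zippelius, Partitioning of energy in highly polydisperse granular gases, \emph{Phys. Rev. E} 80 (2009); arXiv:0906.0482.

\end{thebibliography}

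\end{document}
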